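\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lw}{\mathbf{L}}
\newcommand{\Kw}{\mathbf{K}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\Rat}{\mathbf{Rat}}
\newcommand{\Tm}{\mathit{Tm}}
\newcommand{\Goal}{\mathit{Goal}}
\newcommand{\Pred}{\mathit{Pred}}
\newcommand{\Ans}{\mathit{Ans}}
\newcommand{\Lim}{\mathit{Lim}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathcal{R}}
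\newcommand{\Ru}{\mathcal{R}^{\uparrow}}
\newcommand{\bb}[1]{\llbracket #1\rrbracket}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\cat}{\mathbin{::}}
\newcommand{\nil}{[\,]}
\newcommand{\dn}{{\downarrow}}
\newcommand{\pr}[1]{\mathtt{#1}}
\newcommand{\eq}{\pr{eq}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ulim}{ulim}

\title{Saturated Semantics for Coinductive Logic Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonchi and Zanasi gave logic programs a bialgebraic semantics that is compositional, and sound and complete for finite refutations. We extend their theorem to infinite derivations and determine the range in which it holds. Over any algebraic theory, saturated trees compute the least and the greatest model in an algebra, compositionally, if and only if the algebra is flat. The limits of their paths over finite terms form exactly the intersection of the closures of the finite downward iterates of the immediate consequence operator. Limits exhaust the greatest complete Herbrand model, for every program, if and only if substitutions may contain all rational terms. Saturation is essential: with most general unifiers the set of limits need not even be Borel.
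\end{abstract}

\section{Introduction}

A logic program can be read as a procedure that searches for derivations and as the definition of a model. For terminating computations the two readings agree: SLD-refutations compute the least Herbrand model. For programs that run forever and build infinite data, the natural model is the greatest fixed point over infinite terms, called the \emph{greatest complete Herbrand model}. Here the agreement breaks down. Infinite SLD-derivations are sound for that model, but not complete \cite{vENA,Lloyd}.

Bonchi and Zanasi \cite{BZ} assign to each goal a \emph{saturated $\vee$-tree}. In it all the atoms of a goal are resolved at once, under an arbitrary common unifier instead of a most general one. Their main results say that this semantics is compositional for substitution and conjunction, and that its finite refutations yield exactly the correct answers. They close with two problems: to find a categorical construction that turns these trees into $C$-models, and to treat infinite computations. We solve both, in two steps.

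\subsection*{Answers in an Algebra}
The labels of a path form a chain of substitutions, which can be solved in any algebra $D$. Refutations and infinite paths thus give two sets of answers in $D$. Theorem~\ref{th:flat} states, for an arbitrary algebraic theory of terms, that the following are equivalent: refutations compute the least model in $D$; infinite paths compute the greatest one; answers commute with substitution; answers commute with conjunction; $D$ is \emph{flat}. Flatness means that every solution in $D$ of a finite system of equations factors through a unifier.

The completeness theorem of \cite{BZ} is the case of refutations in the algebra of finite terms. In general the two models arise as the least and the greatest coalgebra-to-algebra morphism into a presheaf of predicates (Corollary~\ref{cor:supported}). This is the construction asked for in the first problem.

\subsection*{Computations at Infinity}
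The algebra of infinite terms is not flat, so it needs a separate analysis. We consider the \emph{limits} of the substitutions accumulated along infinite paths. For the trees of \cite{BZ} we determine them exactly (Theorem~\ref{th:closure}). For ground atoms the result is
\[
\{\text{limits of paths}\}\;=\;\bigcap_{k<\omega}\cl(T_{\PP}\dn k),
\]
where $T_{\PP}$ is the usual operator on finite ground atoms and $\cl$ is topological closure. No assumption of productivity or regularity is made, and existential variables are allowed.

One would like this set to be the greatest complete Herbrand model. That is false, and the model cannot be recovered from the tree of a goal in any other way (Example~\ref{ex:occur}). Theorem~\ref{th:rat} gives the exact remedy: limits are complete for all programs, or equivalently compositional, if and only if the index category contains all rational terms. If one insists on finite terms, then completeness of a given program is a $\Pi^0_2$-complete property (Theorem~\ref{th:pi}), but every program over a finite signature has an equivalent complete form (Theorem~\ref{th:hom}).

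\subsection*{Three Kinds of Derivation}
The table lists the ground atoms obtained as limits. Its first row shows that saturation cannot be dropped. For refutations it only adds instances of computed answers, whereas at infinity it can turn a non-Borel set into a closed one.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\textbf{unifiers}&\textbf{terms}&\textbf{limits}\\ \hline
most general&finite&in general not a Borel set (Theorem~\ref{th:borel})\\ \hline
all&finite&$\bigcap_k\cl(T_{\PP}\dn k)$ (Theorem~\ref{th:closure})\\ \hline
all&rational&the greatest complete Herbrand model (Theorem~\ref{th:rat})\\ \hline
\end{tabular}
\end{center}

\subsection*{Related works.}
The closest sequel to \cite{BZ} is \cite{KP}, which unifies the lax and the saturated approach. For computations at infinity, Komendantskaya and Li \cite{KL}, building on \cite{KJS}, prove that infinite fair derivations compute some infinite term when the program is observationally productive and has no existential variables. The program of Theorem~\ref{th:borel} satisfies both hypotheses. Loop detection \cite{SBMG} is complete for regular proof trees \cite{DAZ}, and the proof systems of \cite{BKL} are shown sound for the greatest complete Herbrand model. Other semantics and program completions for perpetual processes are studied in \cite{LP,Hein}.

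Correspondences between fair derivations and greatest fixed points over infinite trees go back to \cite{NA,vENA,JS}; see \cite{Wei} for resolution without the occur check. The sufficiency of rational terms in Theorem~\ref{th:rat} is a version of those results for convergent saturated paths. Likewise, the sufficiency of flatness is close to the use of Clark's equality theory in \cite{Clark,JLL}, and to Jaume's semantics over finite terms \cite{Jaume}. The results that, to our knowledge, are new are the two characterisations, the bialgebraic account of models, the closure formula and the two complexity theorems.

Several tools are borrowed. Flat functors are the points of a presheaf topos \cite[Ch.~VII]{MM}. Our treatment of answers follows the style of coalgebraic trace semantics \cite{KR}. Skeletons come from \cite{DM}, the harmlessness of linear heads for the occur check is classical \cite{AP}, and the homogeneous form of a program appears in \cite{vEL}. The tree language in Section~\ref{sec:mgu} is a standard non-Borel example, due to Niwi\'nski \cite{Niw}.

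\subsection*{Synopsis}
Section~\ref{sec:back} fixes the background. Sections~\ref{sec:ans} and~\ref{sec:flat} treat answers in an algebra. Section~\ref{sec:lim} computes the limits of paths, and Section~\ref{sec:compl} compares them with the greatest complete Herbrand model. Section~\ref{sec:mgu} concerns most general unifiers. Two proofs are deferred to Appendix~\ref{app}.

\section{Background}\label{sec:back}

\subsection{Theories, Programs and Models}
A \emph{theory} $\Lw$ is a countable Lawvere theory, oriented as in \cite{BZ}. Its objects are the natural numbers, and sums are coproducts. An arrow $\theta\colon n\to m$, or \emph{substitution}, is an $n$-tuple of terms in $x_1,\dots,x_m$, modulo the equations of the theory. We write $\sigma\circ\theta$ for $\theta$ followed by $\sigma$. An \emph{algebra} $D$ evaluates terms: from $e\in D^m$ and $\theta\colon n\to m$ it produces $e\circ\theta\in D^n$.

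An \emph{atom} in $n$ variables is an expression $\pr{p}(\sigma)$, with $\pr{p}$ a predicate symbol of arity $q$ and $\sigma\colon q\to n$. A \emph{goal} is a finite list of atoms. The goals in $n$ variables form a set $\Goal(n)$, and substitution $G\mapsto G\theta$ makes $\Goal\colon\Lw\to\mathbf{Set}$ a presheaf. Concatenation is written $\cat$. A \emph{clause} $H\leftarrow B$ consists of an atom and a goal in the same variables. A \emph{program} $\PP$ is a finite set of clauses.

A \emph{$D$-atom} is an expression $\pr{p}(c)$ with $c\in D^q$. Evaluating $G\in\Goal(n)$ at $d\in D^n$ gives a list $Gd$ of $D$-atoms, and $Gd\subseteq I$ means that its members belong to the set $I$. The immediate consequence operator is
\[
T_D(I)=\{Hc\mid (H\leftarrow B)\in\PP,\ c\text{ assigns elements of $D$ to its variables},\ Bc\subseteq I\}.
\]
Its least and greatest fixed points are $\mu_D=\bigcup_k T_D^k(\emptyset)$ and $\nu_D$. We write $T_D\dn\beta$ for its transfinite iterates starting from the set of all $D$-atoms. A homomorphism $D\to D'$ maps $T_D\dn k$ into $T_{D'}\dn k$ and $\nu_D$ into $\nu_{D'}$.

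\subsection{Saturated $\vee$-Trees}
Let $G=[A_1,\dots,A_k]\in\Goal(n)$ and $\theta\colon n\to m$. There is a transition $G\tr{\theta}G'$ when there are clauses $H_i\leftarrow B_i$ of $\PP$ and substitutions $\tau_i$ with target $m$ such that
\begin{equation}\label{eq:step}
A_i\theta=H_i\tau_i\quad(1\le i\le k),\qquad G'=B_1\tau_1\cat\cdots\cat B_k\tau_k .
\end{equation}
In particular $\nil\tr{\theta}\nil$ for every $\theta$. It is immediate that
\begin{align}
G\sigma\tr{\theta}G'&\iff G\tr{\theta\circ\sigma}G',\label{eq:nat}\\
G\tr{\theta}G'&\implies G\tr{\sigma\circ\theta}G'\sigma.\label{eq:inst}
\end{align}
For a presheaf $X$, let $\R X(n)$ be the set of tuples $S$ that assign to each $\theta\colon n\to m$ a countable set $S(\theta)\subseteq X(m)$. Substitutions act by $(S\sigma)(\theta)=S(\theta\circ\sigma)$. By \eqref{eq:nat}, the transitions form a morphism of presheaves $p\colon\Goal\to\R\Goal$. Countability of $\Lw$ is used only to give $p$ this type.

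For the free theory on a signature, $p$ is the coalgebra of the bialgebra $p^{\sharp}_{\delta}$ of \cite[Sec.~9]{BZ}. Its unfolding from $G$, with nodes labelled by goals and edges by substitutions, is the \emph{saturated $\vee$-tree} $\bb{G}$. We use the same name over any theory. A \emph{path} of $\bb{G}$ is a finite or infinite sequence
\begin{equation}\label{eq:path}
G=G_0\tr{\theta_1}G_1\tr{\theta_2}G_2\tr{\theta_3}\cdots,\qquad G_k\in\Goal(n_k),
\end{equation}
and we put $\Theta_k=\theta_k\circ\cdots\circ\theta_1$. A \emph{refutation} is a finite path ending in $\nil$, and its \emph{answer} is its last $\Theta_k$.

\subsection{Infinite Terms}
Fix a countable signature $\Sigma$. Let $\Tm$ be the set of finite and infinite terms over $\Sigma$ and the variables $x_1,x_2,\dots$. A term is \emph{rational} if it has finitely many distinct subterms. For a unary symbol $s$, we write $s^\omega$ for the solution of $x=s(x)$.

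We write $t\equiv_k t'$ if $t$ and $t'$ have the same symbols at all positions of length less than $k$, and extend this componentwise to tuples, atoms and assignments. The classes of these relations generate the usual topology. The \emph{$k$-truncation} of $t$ replaces each subterm at a position of length $k$ by $x_1$. It is finite and $\equiv_k t$.

A \emph{term theory} is a countable set $\Lw\subseteq\Tm$ of terms, each with finitely many variables, that contains the finite terms and is closed under substitution. We regard it as a theory whose arrows are tuples of its terms. Both $\Lw$ and $\Tm$ are algebras for it. The main examples are the finite terms $\Fin$, which give the index category of \cite{BZ}, and the rational terms $\Rat$. The \emph{greatest complete Herbrand model} is $\nu_{\Tm}$. It may contain variables, as $C$-models do. If $\Sigma\neq\emptyset$, its ground atoms form the model of \cite{Lloyd}.

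\begin{fact}[Unification, see \cite{Cou}]\label{fact}
If a finite system of equations between rational terms has a solution in $\Tm$, then it has a computable \emph{most general} solution $g$ with rational values: every solution in $\Tm$ has the form $b\circ g$.
\end{fact}

If some solution $b\circ g$ has finite values, then so does $g$. Moreover, on the variables occurring in $g$, the values of $b$ are subterms of values of $b\circ g$. So they are finite, or rational, whenever the latter are.

\section{From Saturated Trees to Answers}\label{sec:ans}

In this section and the next, $\Lw$ is any theory and $D$ is any algebra for it.

\begin{definition}
A tuple $d\in D^n$ \emph{solves} the path \eqref{eq:path} if there are $d_k\in D^{n_k}$ with $d_0=d$ and $d_{k-1}=d_k\circ\theta_k$ for each transition. The set $\Ans^\mu_D(G)$ consists of the solutions of refutations of $\bb{G}$, and $\Ans^\nu_D(G)$ of the solutions of its infinite paths.
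\end{definition}

Both sets depend only on the tree $\bb{G}$. Since $\nil\tr{\mathit{id}}\nil$, the first is contained in the second.

\begin{definition}
The algebra $D$ is \emph{flat} if, whenever $\sigma_1,\sigma_2\colon q\to n$ and $d\in D^n$ satisfy $d\circ\sigma_1=d\circ\sigma_2$, there are $\tau\colon n\to m$ and $e\in D^m$ with $\tau\circ\sigma_1=\tau\circ\sigma_2$ and $e\circ\tau=d$.
\end{definition}

\begin{example}
Free algebras are flat: take for $\tau$ the tuple $d$ itself, read as terms in finitely many generators. Over $\Fin$, the flat algebras are the models of Clark's equality theory, which says that function symbols are injective, have disjoint ranges and create no cycles. These axioms follow at once from flatness. Conversely, in their models every solution of a finite system is fixed by an idempotent most general unifier of it \cite{Clark}. Thus $\Tm$ is not flat over $\Fin$ if $\Sigma$ has a symbol of positive arity. It is flat over $\Rat$, by Fact~\ref{fact}.
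\end{example}

We now give a categorical description of answers.

\begin{construction}
Let $\Pred_D(n)$ be the powerset of $D^n$. It is a presheaf under $U\sigma=\{e\mid e\circ\sigma\in U\}$. Let $\Ru$ be the subfunctor of $\R$ given by the tuples $S$ such that $y\in S(\theta)$ implies $y\sigma\in S(\sigma\circ\theta)$. By \eqref{eq:inst}, $p$ is a coalgebra $\Goal\to\Ru\Goal$. Define functions $\alpha_D\colon\Ru\Pred_D(n)\to\Pred_D(n)$ by
\[
\alpha_D(S)=\{e\circ\theta\mid \theta\colon n\to m,\ U\in S(\theta),\ e\in U\}.
\]
For a family $h$ of functions $\Goal(n)\to\Pred_D(n)$, put
\[
\Phi(h)(G)=\{e\circ\theta\mid G\tr{\theta}G',\ e\in h(G')\}.
\]
The operator $\Phi$ is monotone for pointwise inclusion. If $h$ is natural, then $\Phi(h)=\alpha_D\circ\Ru h\circ p$. Finally, each set $I$ of $D$-atoms gives a natural family
\[
h_I(G)=\{d\mid Gd\subseteq I\}.
\]
\end{construction}

\begin{proposition}\label{prop:alpha}
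If $D$ is flat, then $\alpha_D$ is a morphism of presheaves.
\end{proposition}
\begin{proof}
Let $\sigma\colon n\to n'$. The inclusion $\alpha_D(S\sigma)\subseteq\alpha_D(S)\sigma$ holds by definition. Conversely, let $d\circ\sigma=u\circ\theta$, with $\theta\colon n\to m$ and $u\in U\in S(\theta)$. Apply flatness to the tuple $(d,u)\in D^{n'+m}$ and to the two arrows $n\to n'+m$ induced by $\sigma$ and $\theta$. This gives $\theta'$, $\rho$ and $e$ with
\[
\theta'\circ\sigma=\rho\circ\theta,\qquad e\circ\theta'=d,\qquad e\circ\rho=u.
\]
Then $e\in U\rho\in S(\rho\circ\theta)=(S\sigma)(\theta')$, so $d\in\alpha_D(S\sigma)$.
\end{proof}

\begin{lemma}\label{lem:fix}
$\Ans^\mu_D=\bigcup_k\Phi^k(h_\emptyset)$, and $\Ans^\nu_D$ is the greatest fixed point of $\Phi$.
\end{lemma}
\begin{proof}
The set $h_\emptyset(G)$ is full if $G=\nil$ and empty otherwise. Hence $\Phi^k(h_\emptyset)(G)$ consists of the solutions of refutations of length $k$. Removing the first transition of a path shows $\Ans^\nu_D\subseteq\Phi(\Ans^\nu_D)$. If $h\subseteq\Phi(h)$ and $d\in h(G)$, repeated unfolding of $\Phi$ builds an infinite path solved by $d$. So $h\subseteq\Ans^\nu_D$.
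\end{proof}

\section{Soundness and Completeness in an Algebra}\label{sec:flat}

Over a flat algebra, one level of the saturated tree is exactly one application of $T_D$.

\begin{lemma}\label{lem:key}
$\Phi(h_I)\subseteq h_{T_D(I)}$ for every $I$. Equality holds if $D$ is flat.
\end{lemma}
\begin{proof}
Let $G\tr{\theta}G'$ as in \eqref{eq:step}, and let $G'e\subseteq I$. Then $A_i(e\circ\theta)=H_i(e\circ\tau_i)$ and $B_i(e\circ\tau_i)\subseteq I$. So $G(e\circ\theta)\subseteq T_D(I)$.

Now let $D$ be flat and $Gd\subseteq T_D(I)$, where $G=[A_1,\dots,A_k]\in\Goal(n)$. Choose clauses $H_i\leftarrow B_i$ in $r_i$ variables and $c_i\in D^{r_i}$ with $A_id=H_ic_i$ and $B_ic_i\subseteq I$. Put $N=n+r_1+\dots+r_k$, with injections $\iota_0,\dots,\iota_k$. The tuple $c=(d,c_1,\dots,c_k)\in D^N$ solves the finitely many equations between the arguments of $A_i\iota_0$ and those of $H_i\iota_i$. By flatness, $c=e\circ\tau$ for a unifier $\tau$ of these equations. With $\theta=\tau\circ\iota_0$ and $\tau_i=\tau\circ\iota_i$ we obtain a transition $G\tr{\theta}G'$. Moreover $G'e=B_1c_1\cat\cdots\cat B_kc_k\subseteq I$ and $e\circ\theta=d$. So $d\in\Phi(h_I)(G)$.
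\end{proof}

\begin{theorem}[Soundness and Completeness I]\label{th:flat}
For every algebra $D$ we have $\Ans^\mu_D\subseteq h_{\mu_D}$ and $\Ans^\nu_D\subseteq h_{\nu_D}$. Fix $*\in\{\mu,\nu\}$. The following are equivalent, where (2)--(5) are required for all programs, goals and substitutions.
\begin{enumerate}
\item $D$ is flat.
\item $\Ans^\mu_D(G)=\{d\mid Gd\subseteq\mu_D\}$.
\item $\Ans^\nu_D(G)=\{d\mid Gd\subseteq\nu_D\}$.
\item $\Ans^*_D(G\sigma)=\Ans^*_D(G)\sigma$.
\item $\Ans^*_D(G_1\cat G_2)=\Ans^*_D(G_1)\cap\Ans^*_D(G_2)$.
\item $\alpha_D$ is a morphism of presheaves.
\end{enumerate}
\end{theorem}
\begin{proof}
The map $I\mapsto h_I$ preserves increasing unions and all intersections, including the empty one. By Lemma~\ref{lem:key} and induction, $\Phi^k(h_\emptyset)\subseteq h_{T_D^k(\emptyset)}$. Likewise, for each ordinal $\beta$, the $\beta$-th iterate of $\Phi$ from the top is contained in $h_{T_D\dn\beta}$. All these inclusions are equalities if $D$ is flat. Lemma~\ref{lem:fix} now gives the first claim and the implications from (1) to (2) and (3).

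Every $h_I$ satisfies the laws in (4) and (5). So (2) implies both laws for $\mu$, and (3) implies both for $\nu$. Proposition~\ref{prop:alpha} gives (1)$\Rightarrow$(6).

For the converses, let $d\circ\sigma_1=d\circ\sigma_2$ with $\sigma_i\colon q\to n$. Consider the program $\mathbb{E}_q$ with the single clause $\eq(\bar x,\bar x)\leftarrow\nil$, where $\bar x$ is a $q$-tuple of variables. All its transitions lead to $\nil$, so $\Ans^\mu_D=\Ans^\nu_D=\Phi(h_\emptyset)$. Call this family $\Ans$. If (6) holds, then $\Ans$ is natural. It therefore suffices to show that either of the laws (4), (5) for $\mathbb{E}_q$ makes $d$ factor through a unifier of $\sigma_1$ and $\sigma_2$. Put $c=d\circ\sigma_1$.

Assume (4). The tuple $(c,c)$ lies in $\Ans([\eq(\bar x,\bar y)])$, by the transition that identifies $\bar x$ with $\bar y$. Hence $d\in\Ans([\eq(\sigma_1,\sigma_2)])$. This says precisely that $d$ factors through a unifier.

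Assume (5), and let $G_i=[\eq(\sigma_i,\bar y)]\in\Goal(n+q)$, with $\bar y$ the last $q$ variables. The transition that substitutes $\sigma_i$ for $\bar y$ shows $(d,c)\in\Ans(G_i)$. So $(d,c)=e\circ\theta$, where $\theta$ labels a transition of $G_1\cat G_2$. The first $n$ components of $\theta$ form the required unifier.
\end{proof}

\begin{corollary}[Models as Morphisms]\label{cor:supported}
Let $D$ be flat. Consider the morphisms of presheaves $h\colon\Goal\to\Pred_D$ that send finite concatenations to intersections and satisfy $h=\alpha_D\circ\Ru h\circ p$. They are exactly the $h_I$ with $T_D(I)=I$. The least is $\Ans^\mu_D$ and the greatest is $\Ans^\nu_D$.
\end{corollary}
\begin{proof}
Every atom is an instance of some $\pr{p}(\bar x)$. So a natural $h$ that sends concatenations to intersections equals $h_I$ for a unique $I$, namely $I=\{\pr{p}(d)\mid d\in h([\pr{p}(\bar x)])\}$. By Lemma~\ref{lem:key}, the equation $h_I=\Phi(h_I)$ is equivalent to $I=T_D(I)$. The last claim follows from Theorem~\ref{th:flat}.
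\end{proof}

\begin{example}
Take $\Lw=\Fin$, and let $D$ be the free algebra of finite terms. Then $\mu_D$ is the minimal $C$-model, and $\theta$ is a correct answer for $G$ if and only if $G\theta\subseteq\mu_D$ \cite{FLMP}. The solutions of a refutation are the instances of its answer. By \eqref{eq:inst}, these are again answers of refutations. So item (2) is the theorem ``Soundness and Completeness~II'' of \cite[Sec.~10]{BZ}, and Corollary~\ref{cor:supported} obtains the $C$-model from the bialgebra.
\end{example}

\section{Computations at Infinity}\label{sec:lim}

\begin{convention}
From now on $\Lw$ is a term theory and $\Kw$ stands for $\Fin$ or $\Rat$. Programs and initial goals are written with rational terms of the theory in use, hence with finite terms if that theory is $\Fin$.
\end{convention}

\begin{definition}
Let $G\in\Goal(n)$. A tuple $t\in\Tm^n$ is the \emph{limit} of an infinite path if $\Theta_k$ converges to $t$. The set of limits of paths of $\bb{G}$ over $\Lw$ is $\Lim_{\Lw}(G)$. We also put
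\[
M(G)=\{t\in\Tm^n\mid Gt\subseteq\nu_{\Tm}\},\qquad
S^{\Lw}_k(G)=\{d\in\Lw^n\mid Gd\subseteq T_{\Lw}\dn k\}.
\]
\end{definition}

\begin{example}
For the clause $\pr{bad}(s(x))\leftarrow\pr{bad}(s(x))$, most general unifiers compute no infinite term \cite{KL}. The saturated tree of $[\pr{bad}(x_1)]$ has a path whose labels are all $\langle s(x_1)\rangle$, and its limit is $s^\omega$.
\end{example}

To study limits we separate the choice of clauses from the choice of substitutions.

\begin{definition}
A \emph{skeleton} $\kappa$ for $G$ is a finite or infinite sequence $\kappa_1,\kappa_2,\dots$ of lists of clauses, subject to the following condition. Give each occurrence of a clause its own variables, indexed by its level and its place in the list. Let $H^k$ be the list of heads of $\kappa_k$, let $G^k$ be the concatenation of its bodies, and let $G^0=G$. The condition is that $G^{k-1}$ and $H^k$ have the same sequence of predicate symbols.

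Let $V_k$ consist of $x_1,\dots,x_n$ and the variables of $\kappa_1,\dots,\kappa_k$. Let $E_k(\kappa)$ be the finite system in these unknowns that equates the arguments of $G^{j-1}$ and $H^j$ for all $j\le k$. A \emph{solution of $\kappa$} is an assignment that solves every $E_k(\kappa)$. A path \emph{follows} $\kappa$ if its $k$-th transition can be obtained with the clauses $\kappa_k$, for all $k$.
\end{definition}

Every path follows some skeleton. Since $\PP$ is finite, there are finitely many skeletons of each finite length.

\begin{lemma}\label{lem:skel}\leavevmode
\begin{enumerate}
\item For any algebra $D$, we have $Gd\subseteq T_D\dn k$ if and only if $d$ extends to a solution in $D$ of a skeleton of length $k$. Also, $Gd\subseteq\nu_D$ if and only if $d$ extends to a solution in $D$ of an infinite skeleton.
\item Substitutions $\theta_k\colon n_{k-1}\to n_k$ label a path following $\kappa$ if and only if there are solutions $\gamma_k$ of $E_k(\kappa)$, with values in the terms of $\Lw$ over $x_1,\dots,x_{n_k}$, such that $\gamma_0$ is the identity and $\gamma_k$ extends $\theta_k\circ\gamma_{k-1}$. In that case $\gamma_k$ extends $\Theta_k$.
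\end{enumerate}
\end{lemma}
\begin{proof}
(1) By definition, $Gd\subseteq T_D(I)$ if and only if, for some $\kappa_1$, the tuple $d$ extends to a solution $a$ of $E_1(\kappa)$ with $G^1a\subseteq I$. Iterating gives the first claim. Since $\nu_D=T_D(\nu_D)$, it also gives the forward half of the second. Conversely, if $a$ solves an infinite skeleton, the atoms of all the $G^ka$ form a set $J$ with $J\subseteq T_D(J)$. So $J\subseteq\nu_D$.

(2) Suppose inductively that the node at depth $k-1$ is $G^{k-1}\gamma_{k-1}$. Choosing the $\tau_i$ in \eqref{eq:step} is the same as extending $\theta_k\circ\gamma_{k-1}$ to a solution $\gamma_k$ of $E_k(\kappa)$. The next node is then $G^k\gamma_k$.
\end{proof}

The space $\Tm$ is not compact, so we use a substitute for convergent subsequences.

\begin{construction}
Fix a non-principal ultrafilter on $\mathbb{N}$, to which ``almost all'' will refer. The term $\ulim_j t_j$ is built from the root downwards. Each position $w$ that is reached is a position of almost all $t_j$. If a single symbol occurs at $w$ in almost all $t_j$, we put it at $w$ and proceed to its arguments. Otherwise we put $x_1$ at $w$. Two properties follow by induction on positions.
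\begin{itemize}
\item[(U1)] If $t_j\equiv_k c$ for almost all $j$, then $\ulim_j t_j\equiv_k c$. In particular, $\ulim$ gives the limit of a convergent sequence.
\item[(U2)] For assignments $a_j$, put $a(v)=\ulim_j a_j(v)$. Then $\ulim_j(r a_j)=ra$ for every term $r$. So $a$ solves every equation that almost all $a_j$ solve.
\end{itemize}
\end{construction}

\begin{proposition}\label{prop:skel}
Let $\kappa$ be an infinite skeleton for $G$, and let $t\in\Tm^n$.
\begin{enumerate}
\item If $t$ is the limit of a path over $\Lw$ that follows $\kappa$, then $t$ extends to a solution of $\kappa$ in $\Tm$, and each $E_k(\kappa)$ is solvable in $\Lw$.
\item For $\Lw=\Kw$ the converse holds.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Take the solutions $\gamma_j$ of Lemma~\ref{lem:skel}. By (U2), $\ulim_j\gamma_j$ solves every $E_k(\kappa)$. By (U1), it extends $t$.

(2) Let $a$ be a solution of $\kappa$ that extends $t$. We add equations that force the first $k$ levels of $t$. Take a new unknown $z_w$ for each position $w$ of the tuple $t$, and a new unknown $y_i$ for each variable $x_i$. The finite system $F_k$ equates the $n$ unknowns of $G$ with the unknowns $z_w$ at the corresponding roots of $t$. For each position $w$ of length less than $k$, it also contains
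\[
z_w=f(z_{w1},\dots,z_{wr})\ \text{ if $t$ has $f$ at $w$},\qquad z_w=y_i\ \text{ if $t$ has $x_i$ at $w$}.
\]
Extend $a$ by sending $z_w$ to the subterm of $t$ at $w$, and $y_i$ to $x_i$. Then $a$ solves $E'_k=E_k(\kappa)\cup F_k$. Let $g_k$ be a most general solution of $E'_k$.

We claim that $g_k$ has values in $\Kw$. For $\Rat$ this is Fact~\ref{fact}. For $\Fin$, the hypothesis gives $E_k(\kappa)$ a finite most general solution $g$, and $a=b\circ g$ on $V_k$ for some $b$. Let $b'$ be the $k$-truncation of $b$. Then $b'\circ g$ is a finite solution of $E_k(\kappa)$ with $b'\circ g\equiv_k a$. It extends to a finite solution of $F_k$, by sending each $z_w$ to the corresponding subterm and $y_i$ to $x_i$. So $g_k$ is finite.

Since $a$ is an instance of $g_k$, the terms $g_k(y_i)$ are distinct variables. After renaming we may assume $g_k(y_i)=x_i$ for all $y_i$ occurring in $F_k$. Then the restriction of $g_k$ to $V_0$ is $\equiv_k t$. Choose $n_k\ge1$ such that all variables in $g_k$ are among $x_1,\dots,x_{n_k}$.

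As $E'_k\subseteq E'_{k+1}$, the assignment $g_{k+1}$ extends $\theta_{k+1}\circ g_k$ for some $\theta_{k+1}\colon n_k\to n_{k+1}$. This substitution can be taken in $\Kw$, by the remark after Fact~\ref{fact}; unused variables are sent to $x_1$. Let $\theta_1$ be the restriction of $g_1$ to $V_0$. By Lemma~\ref{lem:skel}(2), applied to the restrictions of the $g_k$ to $V_k$, the $\theta_k$ label a path following $\kappa$. It satisfies $\Theta_k\equiv_k t$, so its limit is $t$.
\end{proof}

\begin{lemma}[Compactness]\label{lem:comp}
If $d_j\in S^{\Kw}_j(G)$ for all $j$, then $\ulim_j d_j\in\Lim_{\Kw}(G)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:skel}(1), $d_j$ extends to a solution $a_j$ in $\Kw$ of a skeleton $\kappa^j$ of length $j$. There are finitely many skeletons of length $k$, so exactly one of them is a prefix of almost all $\kappa^j$. As $k$ grows, these prefixes form an infinite skeleton $\kappa$. Each $E_k(\kappa)$ is solved by almost all $a_j$, so it is solvable in $\Kw$. By (U2), $\ulim_j a_j$ is a solution of $\kappa$, and it extends $\ulim_j d_j$. Apply Proposition~\ref{prop:skel}(2).
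\end{proof}

\begin{theorem}[Limits]\label{th:closure}
Let $\Kw$ be $\Fin$ or $\Rat$. For every program and every goal $G$,
\[
\Lim_{\Kw}(G)=\bigcap_{k<\omega}\cl\big(S^{\Kw}_k(G)\big).
\]
\end{theorem}
\begin{proof}
Along any infinite path, Lemma~\ref{lem:skel} gives $\Theta_j\in S^{\Kw}_k(G)$ for all $j\ge k$. So a limit lies in each closure. Conversely, if $t$ lies in each closure, choose $d_j\in S^{\Kw}_j(G)$ with $d_j\equiv_j t$. Then $t=\ulim_j d_j$ by (U1), and Lemma~\ref{lem:comp} applies.
\end{proof}

The formula in the Introduction follows when $\Sigma$ has a constant. Indeed, by \eqref{eq:nat} it suffices to start from goals $[\pr{p}(\bar x)]$. Replacing all variables by the constant maps $T_{\Fin}\dn k$ onto the ground iterate $T_{\PP}\dn k$, and it preserves the relation $\equiv_j$ to a ground atom.

\section{Soundness and Completeness at Infinity}\label{sec:compl}

We first show that finite terms do not suffice in general.

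\begin{example}\label{ex:occur}
Let $\PP_1$ consist of the clauses $\pr{p}\leftarrow\eq(x,s(x))$ and $\eq(x,x)\leftarrow\nil$, and let $\PP_2$ consist of the first clause alone. Over $\Fin$, the goal $[\pr{p}]$ has the same tree in both programs: the children of the root are the goals $[\eq(u,s(u))]$, and these have no transitions. Yet $\pr{p}\in\nu_{\Tm}$ for $\PP_1$, by taking $x=s^\omega$, whereas $\pr{p}\notin\nu_{\Tm}$ for $\PP_2$. So no function of the tree $\bb{G}$ over $\Fin$ yields $M(G)$ for all programs.
\end{example}

\subsection{The Least Complete Index Category}

\begin{theorem}[Soundness and Completeness II]\label{th:rat}
For every term theory $\Lw$ we have $\Lim_{\Lw}(G)\subseteq M(G)$. The following are equivalent, where (2)--(4) are required for all programs, all goals and all substitutions $\sigma$ by rational terms of $\Lw$.
\begin{enumerate}
\item $\Rat\subseteq\Lw$.
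\item $\Lim_{\Lw}(G)=M(G)$.
\item $\Lim_{\Lw}(G\sigma)=\{t\mid t\circ\sigma\in\Lim_{\Lw}(G)\}$.
\item $\Lim_{\Lw}(G_1\cat G_2)=\Lim_{\Lw}(G_1)\cap\Lim_{\Lw}(G_2)$.
\end{enumerate}
If (1) fails, then each of (2)--(4) already fails for data written with finite terms.
\end{theorem}
\begin{proof}
Soundness follows from Proposition~\ref{prop:skel}(1) and Lemma~\ref{lem:skel}(1).

(1)$\Rightarrow$(2). A tuple $t\in M(G)$ extends to a solution of an infinite skeleton $\kappa$. By Fact~\ref{fact}, each $E_k(\kappa)$ is solvable in $\Rat$. So $t$ is the limit of a path over $\Rat$, by Proposition~\ref{prop:skel}(2). This is also a path over $\Lw$.

Item (2) implies (3) and (4), because $M$ satisfies both laws. It remains to derive (1) from either law.

Let $r$ be a rational term other than a variable, with variables among $x_1,\dots,x_m$. Let $r=r_1,\dots,r_q$ be its distinct non-variable subterms, and put
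\[
t=(x_1,\dots,x_m,r_1,\dots,r_q),\qquad \sigma_1=(x_{m+1},\dots,x_{m+q}).
\]
Let $\sigma_2$ be the $q$-tuple whose $i$-th component is obtained from $r_i$ by replacing each immediate subterm of the form $r_l$ with $x_{m+l}$. Both $\sigma_i$ are finite. By induction on positions, $t$ is the only solution of $\sigma_1=\sigma_2$ whose first $m$ components are $x_1,\dots,x_m$. Put $c=t\circ\sigma_1=t\circ\sigma_2$, and use the program $\mathbb{E}_q$ from the proof of Theorem~\ref{th:flat}.

The skeletons of the goals $[\eq(\bar x,\bar y)]$ and $G_i=[\eq(\sigma_i,\bar y)]$, where $\bar y$ is fresh, have finite solutions. By Proposition~\ref{prop:skel}(2), the first goal has the limit $(c,c)$, and each $G_i$ has the limit $(t,c)$. These are limits over $\Fin$, hence over $\Lw$. So (3) gives $t\in\Lim_{\Lw}([\eq(\sigma_1,\sigma_2)])$, while (4) gives $(t,c)\in\Lim_{\Lw}(G_1\cat G_2)$.

In either case, $t$ is a limit of solutions of $\sigma_1=\sigma_2$ with values in $\Lw$. One of these solutions is $\equiv_1 t$, so its first $m$ components are $x_1,\dots,x_m$. It therefore equals $t$, and $r\in\Lw$.
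\end{proof}

\begin{remark}
Proposition~\ref{prop:skel} treats one skeleton at a time, so it also covers mixtures of induction and coinduction. Declare any class of skeletons admissible. For example, one may require that every infinite branch eventually meets only predicates marked as coinductive, as in \cite{SBMG}. Over $\Rat$, the limits of the paths that follow admissible skeletons are then exactly the tuples that extend to solutions of admissible skeletons, that is, to admissible proof trees.
\end{remark}

\subsection{Keeping Finite Terms}

Call a program \emph{complete over $\Fin$} if $\Lim_{\Fin}(G)=M(G)$ for all goals $G$. A variable is \emph{repeated} in a clause if it occurs more than once in the head.

\begin{lemma}\label{lem:finite}
Let $\PP$ and $G$ be written with finite terms. If $E_k(\kappa)$ has a solution in $\Tm$ that gives finite values to all repeated variables, then it has a solution in $\Fin$.
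\end{lemma}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\begin{corollary}\label{cor:linear}
Suppose that every atom of $\nu_{\Tm}$ is the head of a clause instance whose body lies in $\nu_{\Tm}$ and whose repeated variables have finite values. Then $\PP$ is complete over $\Fin$. In particular, this holds if no clause has a repeated variable.
\end{corollary}
\begin{proof}
Given $t\in M(G)$, build a skeleton and a solution extending $t$ level by level, using only such instances. Then apply Lemma~\ref{lem:finite} and Proposition~\ref{prop:skel}(2).
\end{proof}

\begin{construction}
Let $\Sigma$ be finite and let $\eq$ be a new binary predicate. The \emph{homogeneous form} $\PP^h$ replaces each clause $\pr{p}(u_1,\dots,u_q)\leftarrow B$ of $\PP$ by
\[
\pr{p}(y_1,\dots,y_q)\leftarrow\eq(y_1,u_1),\dots,\eq(y_q,u_q),B
\]
with fresh $y_i$. It also contains the clause $\eq(x,x)\leftarrow\nil$ and, for each $f\in\Sigma$, the clause
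\[
\eq(f(x_1,\dots,x_r),f(y_1,\dots,y_r))\leftarrow\eq(x_1,y_1),\dots,\eq(x_r,y_r).
\]
\end{construction}

\begin{theorem}\label{th:hom}
The program $\PP^h$ is complete over $\Fin$. On the predicates of $\PP$, it has the same minimal $C$-model and the same greatest complete Herbrand model as $\PP$.
\end{theorem}
\begin{proof}
If $\eq(t,t')\in\nu_{\Tm}$, then $t\equiv_k t'$ for all $k$, by induction on $k$. Together with the clause $\eq(x,x)\leftarrow\nil$, this shows that $\eq$ is equality in both models of $\PP^h$. The clauses for $\eq$ mention no other predicate. When $\eq$ is equality, the remaining clauses induce the same operator as $\PP$. This proves the second claim.

The only clause with a repeated variable is $\eq(x,x)\leftarrow\nil$. It is needed for $\eq(t,t)$ only when $t$ is a variable, since otherwise the clause for the root symbol of $t$ applies. So Corollary~\ref{cor:linear} gives the first claim.
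\end{proof}

The hypothesis of Corollary~\ref{cor:linear} cannot be replaced by an exact criterion that is decidable, or even semidecidable.

\begin{theorem}\label{th:pi}
Over the signature $\{0,s\}$, the set of programs that are complete over $\Fin$ is $\Pi^0_2$-complete.
\end{theorem}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\section{Most General Unifiers}\label{sec:mgu}

Following \cite{Lloyd}, let $C_{\PP}$ be the set of infinite ground atoms that are limits of $A\theta_1\cdots\theta_k$, where $A$ is a finite atom and the $\theta_k$ are the most general unifiers of an infinite fair SLD-derivation from $A$. A derivation is fair if every atom that appears in it is eventually selected. We show that $C_{\PP}$ admits no description of the kind given in Theorem~\ref{th:closure}.

Let $a$ and $b$ be binary symbols, let $s$ be unary, and consider the program
\begin{align*}
\pr{tree}(a(x,y))&\leftarrow\pr{tree}(x),\pr{tree}(y)&
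\pr{tree}(b(x,y))&\leftarrow\pr{tree}(x),\pr{tree}(y)\\
\pr{br}(a(x,y),z)&\leftarrow\pr{br}(x,z),\pr{tree}(y)&
\pr{br}(b(x,y),s(z))&\leftarrow\pr{br}(x,z),\pr{tree}(y)\\
\pr{br}(a(x,y),z)&\leftarrow\pr{tree}(x),\pr{br}(y,z)&
\pr{br}(b(x,y),s(z))&\leftarrow\pr{tree}(x),\pr{br}(y,z).
\end{align*}
It has no repeated and no existential variables. It is also observationally productive in the sense of \cite{KL}, since term-matching steps shrink the first argument. By Corollary~\ref{cor:linear} and Theorem~\ref{th:closure}, the limits of its saturated paths form the closed set $\nu_{\Tm}$.

\begin{theorem}\label{th:borel}
For this program, $C_{\PP}$ is not a Borel set.
\end{theorem}
\begin{proof}
Let $t$ be an infinite ground term built from $a$ and $b$. We claim that $\pr{br}(t,s^\omega)\in C_{\PP}$ if and only if some branch of $t$ contains infinitely many $b$'s.

Given such a branch, start from $\pr{br}(x,z)$ and select atoms level by level. Choose the clauses according to the symbols of $t$, and let the $\pr{br}$-atom follow the branch. Each selected atom has distinct variables as arguments, so unification succeeds. The first argument converges to $t$. The second gains one $s$ for each $b$ on the branch, so it converges to $s^\omega$.

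Conversely, take a fair derivation from a finite atom $\pr{br}(u,v)$ with limit $\pr{br}(t,s^\omega)$. Function symbols persist under substitution. So $v=s^j(z)$ for a variable $z$, and $z$ does not occur in $u$, because $s$ does not occur in $t$. Each goal contains exactly one $\pr{br}$-atom, which by fairness is selected infinitely often. The clauses applied to it trace a branch of $t$. Put $\varepsilon_i=1$ if the $i$-th node of this branch is $b$, and $\varepsilon_i=0$ otherwise. The equations between second arguments of $\pr{br}$ are
\[
s^j(z)=s^{\varepsilon_1}(z_1),\qquad z_1=s^{\varepsilon_2}(z_2),\qquad z_2=s^{\varepsilon_3}(z_3),\qquad\dots
\]
They share no variable with the other equations of the derivation. Suppose that $N=\sum_i\varepsilon_i$ is finite. Then they have a solution with $z\mapsto s^N(w)$, where $w$ is a variable. The composite $\theta_1\cdots\theta_k$ is a most general unifier of the equations of the first $k$ steps. So $z\theta_1\cdots\theta_k$ contains at most $N$ symbols $s$, for every $k$. This contradicts convergence to $s^\omega$ and proves the claim.

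For a tree $Y\subseteq\mathbb{N}^{<\omega}$, let $t_Y$ have $b$ at the positions $2^{n_1}1\cdots2^{n_k}1\in\{1,2\}^*$ with $k\ge1$ and $(n_1,\dots,n_k)\in Y$, and $a$ elsewhere. The map $Y\mapsto\pr{br}(t_Y,s^\omega)$ is continuous. By the claim, the preimage of $C_{\PP}$ is the set of trees with an infinite branch. That set is complete analytic \cite[Th.~27.1]{Kec}, hence not Borel.
\end{proof}

\section{Conclusions}

The soundness, completeness and compositionality of saturated $\vee$-trees extend from refutations to all paths, and from finite terms to exactly the flat algebras of any theory. For infinite terms we computed the limits of the trees of \cite{BZ}, showed that they can miss part of the greatest complete Herbrand model, and identified the rational terms as the least index category that closes the gap.

Two questions remain. For a term theory strictly between $\Fin$ and $\Rat$, we have proved soundness and incompleteness, but we have no formula for the limits. We have also not given a declarative description of $C_{\PP}$. Theorem~\ref{th:borel} shows that no countable combination of closed conditions can provide one.

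\appendix
\section{Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Let $a$ be the given solution. Replace the repeated variables in $H^1,\dots,H^k$ by their values under $a$. The resulting arguments are finite terms, so we can choose $N$ greater than the length of all their positions. By induction on $j\le k$, we define a finite solution $a'$ of $E_j(\kappa)$ with $a'\equiv_{(k-j)N}a$ on $V_j$.

On $V_0$, let $a'$ be the $kN$-truncation of $a$. For $1\le j\le k$, the induction hypothesis gives
\[
G^{j-1}a'\ \equiv_{(k-j+1)N}\ G^{j-1}a\ =\ H^ja .
\]
Since $(k-j+1)N\ge N$, the list $G^{j-1}a'$ has each function symbol of $H^j$ at the same position as $H^j$. It also has the term $a(v)$ at every occurrence of a repeated variable $v$. All other variables occur only once in $H^j$. So $G^{j-1}a'$ is an instance of $H^j$, and we define $a'$ on the variables of $H^j$ by this matching. These values are finite. They are $\equiv_{(k-j)N}a$, because the variables occur at positions of length less than $N$. On the remaining variables of $\kappa_j$, let $a'$ be the $(k-j)N$-truncation of $a$.
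\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pi}]
\emph{Upper bound.} For a finite tuple $c$, let $Q_{\Kw}(G,c,j,k)$ state that $S^{\Kw}_k(G)$ contains a tuple $\equiv_j c$. Build $F_j$ from $c$ as in the proof of Proposition~\ref{prop:skel}. By Lemma~\ref{lem:skel}(1), $Q_{\Kw}(G,c,j,k)$ holds if and only if, for some skeleton $\kappa$ of length $k$, the system $E_k(\kappa)\cup F_j$ has a most general solution that lies in $\Kw$ and sends the $y_i$ to distinct variables. So $Q_{\Kw}$ is decidable.

By Theorem~\ref{th:closure}, Lemma~\ref{lem:comp} and (U1), the set $\Lim_{\Kw}(G)$ meets the $\equiv_j$-class of $c$ if and only if $Q_{\Kw}(G,c,j,k)$ holds for all $k$. By Theorem~\ref{th:rat}, completeness means that $\Lim_{\Rat}(G)\subseteq\Lim_{\Fin}(G)$ for all $G$. The right-hand set is closed, so this holds if and only if every class that meets the left-hand set also meets the right-hand one. Every class contains a finite tuple. Completeness is therefore equivalent to
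\[
\forall G,c,j,k\ \exists l\ \big(\neg Q_{\Rat}(G,c,j,l)\ \vee\ Q_{\Fin}(G,c,j,k)\big).
\]

\emph{Lower bound.} It is $\Pi^0_2$-complete to decide whether a deterministic counter machine halts on all inputs. Given a machine, take one predicate for each state, with one argument for each counter. We display only the counter affected by an instruction. An increment gives the clause $\pr{q}(x)\leftarrow\pr{q}'(s(x))$. A test with decrement gives the clauses $\pr{q}(0)\leftarrow\pr{q}'(0)$ and $\pr{q}(s(x))\leftarrow\pr{q}''(x)$. Halting states have no clause. If $\pr{q}_0$ is the initial state, then $\pr{q}_0(s^N(0),0,\dots,0)\in\nu_{\Tm}$ if and only if the machine diverges on $N$. Add the clauses
\[
\pr{r}(x,z,z)\leftarrow\pr{q}_0(x,0,\dots,0),\qquad
\pr{r}(x,z,w)\leftarrow\pr{inf}(x),\qquad
\pr{inf}(s(x))\leftarrow\pr{inf}(x).
\]
The first of these is the only clause with a repeated variable.

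Suppose that the machine halts on all inputs. Then $\pr{q}_0(c,0,\dots,0)\notin\nu_{\Tm}$ for every finite $c$, since replacing a variable in $c$ by $0$ would give a divergent input. The only infinite term is $s^\omega$, and it is the only term satisfying $\pr{inf}$. So every $\pr{r}$-atom of $\nu_{\Tm}$ has first argument $s^\omega$, and it can be derived by the second clause for $\pr{r}$. By Corollary~\ref{cor:linear}, the program is complete over $\Fin$.

Suppose instead that the machine diverges on $N$, and let $G=[\pr{r}(s^N(0),x_1,s(x_1))]$. Then $s^\omega\in M(G)$. Over $\Fin$, the first clause for $\pr{r}$ does not apply to $G$. The second leads to $[\pr{inf}(s^N(0))]$, which has no infinite path. So $\Lim_{\Fin}(G)=\emptyset$, and the program is not complete.
\end{proof}

\end{document}
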